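\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\eps}{\boldsymbol\epsilon}
\newcommand{\ini}[1]{{\rm in}(#1)}
\newcommand{\id}[1]{\langle #1 \rangle}
\newcommand{\degs}[1]{|#1|_{\mS}}
\newcommand{\nf}[1]{\overline{#1}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
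\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The short resolution of a toric ring of dimension three, via a socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02, 13P10, 13F65}
\keywords{Short resolution, Noether normalization, Schreyer resolution, simplicial toric ring, socle}

\begin{document}

\begin{abstract}
Let $I$ be a weighted homogeneous ideal in a polynomial ring $R$ over an arbitrary field, and suppose that the last variables generate a Noether normalization $A$ of $R/I$. Garc\'ia-Marco, Gimenez and Gonz\'alez-S\'anchez constructed a Schreyer resolution of $R/I$ over $A$ and, for simplicial toric rings of dimension $3$, determined which of its generators survive in the minimal resolution. We give a simpler proof of these results. A socle computation modulo the last variable shows which columns of the last map contain a unit, and cancelling a variable shows in which rows these units lie. No simplicial homology and no case analysis of $S$-polynomials are needed. The proof also shows that the surviving generators can be read from the initial ideal and the multigrading.
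\end{abstract}

\maketitle

\section*{Introduction}

Let $R=\kk[x_1,\ldots,x_n]$ be a polynomial ring over any field $\kk$, graded by positive integer weights $\omega=(\omega_1,\ldots,\omega_n)$, and let $I\subset R$ be a homogeneous ideal with $\dim(R/I)=d$. Suppose that $R/I$ is a finite module over $A=\kk[x_{n-d+1},\ldots,x_n]$. The minimal graded free resolution of this module is called the {\it short resolution} of $R/I$.

\medskip

This resolution was introduced for lattice ideals in \cite{Pison} and developed for affine semigroup rings in \cite{OV}. Both papers express its Betti numbers through the homology of simplicial complexes attached to the elements of the semigroup. In \cite{BGGM} it is obtained from a reverse lexicographic Gr\"obner basis of $I$ when $R/I$ is Cohen-Macaulay, when $d=1$, and when $d=2$ and $x_n$ is regular on $R/I$. For simplicial toric ideals, the corresponding initial ideal has recently been described in \cite{Hanyu}, where the degrees of its generators are compared with the regularity.

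\medskip

Garc\'ia-Marco, Gimenez and Gonz\'alez-S\'anchez \cite{GGG} treat arbitrary $d$; see also \cite{Thesis}. They find a Gr\"obner basis of the relations of $R/I$ over $A$ \cite[Prop.~1.2 and Thm.~1.7]{GGG}, from which Schreyer's theorem produces a free resolution. Their {\it pruning theorem} \cite[Thms.~3.7 and~3.9]{GGG} says exactly which generators must be removed to make this resolution minimal when $R/I$ is a simplicial toric ring of dimension $3$. Its proof starts from the homological formula of \cite{Pison,OV} and a classification of the simplicial complexes on three vertices, which leads to four exceptional subsets of the semigroup \cite[Thm.~2.4]{GGG}. These are matched with the Schreyer generators by examining the possible $S$-polynomials \cite[Lems.~3.3 and~3.8]{GGG} and by counting, case by case, how often a multidegree can be repeated. We know of no other proof.

\medskip

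Here we prove the pruning theorem without any of these steps. Write $x,y,z$ for the last three variables. The columns of the last Schreyer map are indexed by monomials $xym$, where $m$ is a standard monomial at a corner of a staircase. Since $R/(I+\id{z})$ has dimension at most one in each multidegree, such a column contains no unit precisely when $x$ and $y$ annihilate $m$ in this ring (Lemma~\ref{lem:columns}). If it does contain a unit, there is only one row of the right multidegree, indexed by $y$ times the normal form of $xm$ (Lemma~\ref{lem:rows}). The units thus lie in distinct rows and columns, and can be eliminated all at once.

\medskip

Section~\ref{sec:presentation} contains a direct proof of the Gr\"obner basis theorem in every dimension (Theorem~\ref{thm:GB}), and Section~\ref{sec:toric} builds the Schreyer resolution in the toric case. The pruning theorem is Theorem~\ref{thm:pruning} in Section~\ref{sec:pruning}. Beyond basic facts on Gr\"obner bases and graded resolutions, we use only Schreyer's theorem and the Koszul complex on two variables. No result of \cite{GGG} enters the proofs.

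\section{A presentation over the Noether normalization}\label{sec:presentation}

We order monomials first by $\omega$-degree and then reverse lexicographically, with $x_n$ as last variable. The property of this order that we need is that, for monomials $m,m'$ of equal $\omega$-degree,
\begin{equation}\label{eq:revlex}
m'<m \ \text{ and } \ m\in\id{x_i,\ldots,x_n}\quad\Longrightarrow\quad m'\in\id{x_i,\ldots,x_n}.
\end{equation}
A monomial is {\it standard} if it lies outside $\ini{I}$. Divisors of standard monomials are standard, and each $f\in R$ is congruent modulo $I$ to a unique linear combination $\nf{f}$ of standard monomials, its {\it normal form}. We denote by $\mm$ the ideal of $A$ generated by its variables.

\medskip

Let $\mB_0$ be the set of standard monomials in $x_1,\ldots,x_{n-d}$, and consider the free $A$-submodule
\[F_0:=\bigoplus_{u\in\mB_0}Au\ \subset\ R.\]
It contains every standard monomial, so the natural map $\psi_0:F_0\to R/I$ is onto, with kernel $I\cap F_0$. The order on $R$ restricts to a monomial order on $F_0$, which is the {\it Schreyer-like order} of \cite[Def.~1.5]{GGG}. For $u\in\mB_0$, let $G(I_u)$ be the set of minimal monomial generators of the proper ideal $I_u:=(\ini{I}:u)\cap A$; it is empty if $I_u=0$. Put
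\[\mB_1':=\{uM\mid u\in\mB_0,\ M\in G(I_u)\},\qquad h_q:=q-\nf{q}\in F_0\quad\text{for } q\in\mB_1'.\]

Part (a) of the next theorem is \cite[Prop.~1]{BGGM}, and part (b) is \cite[Prop.~1.2 and Thm.~1.7]{GGG}. Both papers already use the inclusion $F_0\subset R$ to reduce relations. We only observe that it gives the initial module at once, so Buchberger's criterion is unnecessary.

\begin{theorem}\label{thm:GB}
With the above notation:
\begin{enumerate}[\rm (a)]
\item $\ker(\psi_0)\subset\mm F_0$, and $\mB_0$ is a finite minimal generating set of $R/I$ over $A$.
\item $\mH:=\{h_q\mid q\in\mB_1'\}$ is the reduced Gr\"obner basis of $\ker(\psi_0)$. In particular, it generates $\ker(\psi_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in I\cap F_0$ be nonzero and homogeneous. Its initial monomial lies in $\ini{I}\cap F_0$, so it is $uM$ with $u\in\mB_0$ and $M\in I_u$.

Since $M\neq1$, \eqref{eq:revlex} shows that every monomial of $f$ involves a variable of $A$, that is, $f\in\mm F_0$. Hence $\mB_0$ is a basis of the finite-dimensional space $(R/I)/\mm(R/I)$, and (a) follows.

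Moreover, $uM$ is an $A$-multiple of some $q\in\mB_1'$, and $q$ is the initial term of $h_q\in I\cap F_0$. So $\mH$ is a Gr\"obner basis. It is reduced because no element of $\mB_1'$ is an $A$-multiple of another, and the monomials of each $\nf{q}$ are standard.
\end{proof}

A graded free resolution of $R/I$ over $A$ is now obtained by repeated use of the following classical result.

\begin{theorem}[{Schreyer; see \cite[Thm.~15.10]{Eis}}]\label{thm:schreyer}
Let $g_1,\ldots,g_t$ be a Gr\"obner basis of a submodule of a free $A$-module, with initial monomials $m_1,\ldots,m_t$. For each $i<j$ such that $m_i$ and $m_j$ involve the same basis element, let $\tau_{ij}\in\bigoplus_{k=1}^t A\eps_k$ be the syzygy obtained by reducing the $S$-polynomial of $g_i$ and $g_j$ to zero. For a suitable monomial order, the $\tau_{ij}$ are a Gr\"obner basis of the syzygies of $g_1,\ldots,g_t$, and $\tau_{ij}$ has initial monomial $(\lcm(m_i,m_j)/m_i)\,\eps_i$.
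\end{theorem}

\section{The Schreyer resolution of a toric ring of dimension 3}\label{sec:toric}

From now on, $\mA=\{\bfa_1,\ldots,\bfa_n\}\subset\N^3$ is a set of nonzero vectors whose cone has dimension $3$ and is spanned by $\bfa_{n-2},\bfa_{n-1},\bfa_n$. Let $\mS$ be the monoid generated by $\mA$, and let $I$ be its toric ideal, so that $R/I=\kk[\mS]$. The $\mS$-degree is given by $\degs{x_i}=\bfa_i$, and $\omega_i$ is the sum of the coordinates of $\bfa_i$. We abbreviate
\[x:=x_{n-2},\qquad y:=x_{n-1},\qquad z:=x_n,\qquad A=\kk[x,y,z].\]

For monomials $m,m'$, write $m\equiv m'$ if $\degs{m}=\degs{m'}$ or, equivalently, if $m-m'\in I$. Common factors can be cancelled in this relation. The normal form $\nf{m}$ is the only standard monomial equivalent to $m$. If $w$ is a monomial, then $m\in I+\id{w}$ if and only if $m\equiv wm'$ for some monomial $m'$, because the classes of these products span $w\,\kk[\mS]$.

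\medskip

The next lemma is a toric form of the familiar behavior of the reverse lexicographic order with respect to the last variables \cite{BS}, \cite[Prop.~15.12]{Eis}. A similar cancellation is used in \cite[Lem.~3.6]{GGG}.

\begin{lemma}\label{lem:exchange}
If $m$ is standard and $x_im$ is not, then $\nf{x_im}$ is not divisible by $x_i$, and it is divisible by $x_j$ for some $j>i$.
\end{lemma}

\begin{proof}
If $\nf{x_im}=x_im'$, then $m'$ is standard and $m'\equiv m$. So $m'=m$ and $x_im$ is standard, a contradiction. The second assertion now follows from \eqref{eq:revlex}, since $\nf{x_im}<x_im$.
\end{proof}

Let $\mN$ be the set of standard monomials not divisible by $z$.

\begin{corollary}\label{cor:N}
The following hold.
\begin{enumerate}[\rm (a)]
\item No monomial equivalent to an element of $\mN$ lies in $I+\id{z}$.
\item For $m\in\mN$, the monomial $ym$ is nonstandard if and only if $ym\in I+\id{z}$.
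\item No $q\in\mB_1'$ is divisible by $z$, and $q/t\in\mN$ whenever $t\in\{x,y\}$ divides $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:exchange} with $x_i=z$, multiplication by $z$ preserves standard monomials. Hence $z(R/I)$ is spanned by the standard monomials divisible by $z$, which gives (a). If $ym$ is nonstandard, then $z$ divides $\nf{ym}$ by Lemma~\ref{lem:exchange}; otherwise $ym\in\mN$ and (a) applies. This is (b). Finally, if $t\in\{x,y,z\}$ divides $q\in\mB_1'$, then $q/t$ is standard by the minimality of the generators in $G(I_u)$. As $q$ is nonstandard, $t\neq z$, and (c) follows.
\end{proof}

Thus each nonzero $I_u$ is described by a staircase in two variables, as in \cite[Sect.~3.1]{MS}:
\[G(I_u)=\{x^{a_1}y^{b_1},\ldots,x^{a_\ell}y^{b_\ell}\},\qquad a_1<\cdots<a_\ell,\quad b_1>\cdots>b_\ell.\]
Following \cite[Alg.~2]{GGG}, let $\mB_2'$ consist of the monomials $ux^{a_{i+1}}y^{b_i}$, for all such $u$ and $1\le i<\ell$. For a set of monomials $\mB$, let $F(\mB)$ be the free $A$-module with a basis element $\eps_m$ of degree $\degs{m}$ for each $m\in\mB$. Part (a) below is the construction in \cite[Sect.~3]{GGG}.

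\begin{proposition}\label{prop:resolution}
With the above notation:
\begin{enumerate}[\rm (a)]
\item There is an $\mS$-graded free resolution
\begin{equation}\label{eq:resolution}
0\to F(\mB_2')\xrightarrow{\psi_2'}F(\mB_1')\xrightarrow{\psi_1'}F_0\xrightarrow{\psi_0}R/I\to0,\qquad\psi_1'(\eps_q)=h_q.
\end{equation}
\item $\mB_2'=\{xym\mid m\in\mN,\ \text{$xm$ and $ym$ are nonstandard}\}$. In particular, no two elements of $\mB_2'$ are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:schreyer} to $\mH$, listing each staircase in the above order. Within a staircase, $\tau_{ij}$ has initial monomial $x^{a_j-a_i}\eps_i$, so the syzygies $\tau_{i,i+1}$ already form a Gr\"obner basis. They are linearly independent over $A$, since their initial monomials involve distinct basis elements, and $\tau_{i,i+1}$ is homogeneous of degree $\degs{ux^{a_{i+1}}y^{b_i}}$. This proves (a).

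The monomials $M\in\kk[x,y]$ with $M\notin I_u$ and $xM,yM\in I_u$ are the corners $x^{a_{i+1}-1}y^{b_i-1}$ under the staircase. This gives the equality in (b). The last assertion holds because distinct standard monomials are not equivalent.
\end{proof}

\section{Pruning the Schreyer resolution}\label{sec:pruning}

By Theorem~\ref{thm:GB}(a), the entries of $\psi_1'$ lie in $\mm$. The entries of $\psi_2'$ are homogeneous, so each of them lies in $\mm$ or is a unit, and a unit in row $q$ and column $p$ forces $q\equiv p$. To locate the units, set $C:=\{vy^b\in\mB_1'\mid v\in\mB_0,\ b\ge2\}$ and
\begin{align*}
\mD_1&:=\{q\in C\mid q\in I+\id{xy}\ \text{ and }\ q\in I+\id{xz}\},\\
\mD_2&:=\{p\in\mB_2'\mid p/y\notin I+\id{z}\}.
\end{align*}

We find the columns from the classical identification of the top Tor module with a socle. For semigroup rings, the same principle relates the last syzygies to pseudo-Frobenius elements and to maximal elements of Ap\'ery sets; see \cite{GORV} and \cite[Sect.~3]{JO}.

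\begin{lemma}\label{lem:columns}
The column of $\psi_2'$ indexed by $p\in\mB_2'$ contains a unit if and only if $p\in\mD_2$.
\end{lemma}

\begin{proof}
Since $z$ is regular on $A$ and on $R/I$, reducing \eqref{eq:resolution} modulo $z$ gives a free resolution of $Q:=R/(I+\id{z})$ over $\kk[x,y]$. Computing $\Tor_2^{\kk[x,y]}(Q,\kk)$ from this resolution and from the Koszul complex on $x,y$, we obtain a graded isomorphism
\[\ker(\psi_2'\otimes_A\kk)\ \cong\ \{f\in Q\mid xf=yf=0\}\,(-\degs{xy}).\]
Write $p=xym$ with $m\in\mN$. In degree $\degs{p}$, the space $F(\mB_2')\otimes_A\kk$ has basis $\eps_p$, by Proposition~\ref{prop:resolution}(b). In degree $\degs{m}$, the space $Q$ has basis $m$, by Corollary~\ref{cor:N}(a). Therefore column $p$ contains no unit if and only if both $xm$ and $ym$ lie in $I+\id{z}$. The condition on $ym$ always holds, by Corollary~\ref{cor:N}(b), and the condition on $xm=p/y$ says that $p\notin\mD_2$.
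\end{proof}

The rows are then determined by their degrees.

\begin{lemma}\label{lem:rows}
The following hold.
\begin{enumerate}[\rm (a)]
\item If $p\in\mB_2'$ and $q\in\mB_1'$ are equivalent, then $q=y\cdot\nf{p/y}$, $p\in\mD_2$ and $q\in\mD_1$.
\item Every $q\in\mD_1$ is equivalent to some $p\in\mB_2'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Corollary~\ref{cor:N} and Proposition~\ref{prop:resolution}(b) throughout.

(a) Write $p=xym$, so that $ym\in I+\id{z}$. If $x$ divided $q$, we would have $ym\equiv q/x\in\mN$, which is impossible. Hence $q=vy^b$ with $v\in\mB_0$ and $b\geq1$, and $xm\equiv q/y\in\mN$. This shows that $q/y=\nf{xm}=\nf{p/y}$ and that $p\in\mD_2$. As $xm$ is nonstandard, Lemma~\ref{lem:exchange} says that $y$ or $z$ divides $\nf{xm}=vy^{b-1}$, so $b\ge2$. Finally, $q\equiv x\cdot ym$ lies in $I+\id{xy}$ and in $I+\id{xz}$.

(b) Since $q\in I+\id{xy}$, we can write $q\equiv xym$ with $m$ standard. Then $xm\equiv q/y\in\mN$, so $z$ does not divide $m$, that is, $m\in\mN$. The monomial $xm$ is nonstandard, because its normal form $q/y$ is not divisible by $x$. Cancelling $x$ in $xym\in I+\id{xz}$ gives $ym\in I+\id{z}$, so $ym$ is nonstandard too. Hence $xym\in\mB_2'$.
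\end{proof}

We can now prove the pruning theorem \cite[Thms.~3.7 and~3.9]{GGG}.

\begin{theorem}\label{thm:pruning}
For $i=1,2$, there is a unique subset $\mB_i\subset\mB_i'$ whose $\mS$-degrees, counted with multiplicity, are the shifts in homological degree $i$ of the short resolution of $R/I$, namely $\mB_i=\mB_i'\setminus\mD_i$. The relations $h_q$ with $q\in\mB_1$ generate $\ker(\psi_0)$ minimally. Explicitly:
\begin{enumerate}[\rm (1)]
\item $\mB_1$ contains $\mB_1'\setminus C$.
\item The normal form of $q=vy^b\in C$ is $wx^az^c$ for some $w\in\mB_0$, $a\geq0$ and $c\ge1$, and
\[q\in\mB_1\iff
\begin{cases}
vy^{b-1}\notin I+\id{x}&\text{if }a\ge1,\\
vy^{b-1}\notin I+\id{x}\ \text{ or }\ wz^{c-1}\notin I+\id{x}&\text{if }a=0.
\end{cases}\]
\item $\mB_2=\{p\in\mB_2'\mid p/y\in I+\id{z}\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:columns} and~\ref{lem:rows}(a), the matrix of $\psi_2'$ has one unit in each column $p\in\mD_2$, in the row $y\cdot\nf{p/y}\in\mD_1$, and no other units. The resulting map $\mD_2\to\mD_1$ preserves degrees, so it is injective by Proposition~\ref{prop:resolution}(b). It is surjective by Lemma~\ref{lem:rows}. Put $\mB_i:=\mB_i'\setminus\mD_i$ and write
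\[\psi_2'=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:\ F(\mB_2)\oplus F(\mD_2)\longrightarrow F(\mB_1)\oplus F(\mD_1).\]
Modulo $\mm$, the blocks $\alpha,\beta,\gamma$ vanish and $\delta$ has exactly one nonzero entry in each row and column. So the graded map $\delta$ is invertible.

Let $\psi_1$ be the restriction of $\psi_1'$ to $F(\mB_1)$. As $\delta$ is onto, $F(\mB_1')=F(\mB_1)+{\rm Im}(\psi_2')$, so $\psi_1$ and $\psi_1'$ have the same image. Also, $\psi_2'(f,g)$ lies in $F(\mB_1)$ exactly when $g=-\delta^{-1}\gamma f$. It follows that
\[0\to F(\mB_2)\xrightarrow{\ \alpha-\beta\delta^{-1}\gamma\ }F(\mB_1)\xrightarrow{\psi_1}F_0\xrightarrow{\psi_0}R/I\to0\]
is exact. Both matrices have their entries in $\mm$, so this is the short resolution. The subsets $\mB_i$ are determined by their degrees, since each element of $\mD_i$ is the only one of its degree in $\mB_i'$, by Proposition~\ref{prop:resolution}(b) and Lemma~\ref{lem:rows}.

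Items (1) and (3) are immediate from the definitions of $\mD_1$ and $\mD_2$. In (2), the shape of $\nf{q}$ is given by Lemma~\ref{lem:exchange} with $x_i=y$ and $m=q/y$. Cancelling $y$ and $z$, respectively, the two conditions that define $\mD_1$ become $vy^{b-1}\in I+\id{x}$ and $wx^az^{c-1}\in I+\id{x}$. The latter is automatic when $a\ge1$.
\end{proof}

The bijection $\mD_2\to\mD_1$ and Lemma~\ref{lem:rows}(a) also give a description with no ideal membership in it. It is implicit in \cite[Thm.~2.4]{GGG} and the proofs of \cite[Thms.~3.7 and~3.9]{GGG}.

\begin{corollary}\label{cor:degrees}
The sets $\mB_1$ and $\mB_2$ are obtained from $\mB_1'$ and $\mB_2'$ by deleting the monomials whose $\mS$-degree occurs in both sets.
\end{corollary}

This yields Algorithm~\ref{alg:pruning}. Unlike \cite[Alg.~3]{GGG}, it needs neither normal forms nor a Gr\"obner basis of $I+\id{x}$.

\begin{algorithm}[ht]
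\caption{Pruning by comparison of multidegrees.}\label{alg:pruning}
\begin{flushleft}
\textbf{Input:} $\mA\subset\N^3$ as in Section~\ref{sec:toric}, and the initial ideal of its toric ideal $I$.\\
\textbf{Output:} Sets $\mB_0,\mB_1,\mB_2$ indexing bases of the short resolution of $R/I$.
\end{flushleft}
\begin{algorithmic}[1]
\State Read $\mB_0$, $\mB_1'$ and $\mB_2'$ from $\ini{I}$.
\State $\Sigma\gets\{\degs{q}\mid q\in\mB_1'\}\cap\{\degs{p}\mid p\in\mB_2'\}$.
\State $\mB_i\gets\{m\in\mB_i'\mid\degs{m}\notin\Sigma\}$ for $i=1,2$.
\end{algorithmic}
\end{algorithm}

\begin{example}
We revisit \cite[Ex.~1.11]{GGG}, where
\[\mA=\{(1,3,5),(5,1,5),(3,5,3),(5,5,1),(2,0,0),(0,2,0),(0,0,2)\},\]
$\mB_1'=\{x_3x,\ x_2y^2,\ x_1x^2,\ x_1xy\}$ and $\mB_2'=\{x_1x^2y\}$. The degrees in $\mB_1'$ are $(5,5,3)$, $(5,5,5)$, $(5,3,5)$ and $(3,5,5)$, and the only degree in $\mB_2'$ is $(5,5,5)$. So $x_2y^2$ and $x_1x^2y$ are deleted, and the short resolution has length one. The discarded relation is indeed a combination of the other three:
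\[x_2y^2-x_4z^2=z\,(x_3x-x_4z)-y\,(x_1x^2-x_2y)+x\,(x_1xy-x_3z).\]
\end{example}

\end{document}
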